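\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frm}{\mathfrak{m}}
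\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frU}{\mathfrak{U}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Nil}{{\rm Nil}}
\newcommand{\TW}{{\rm TW}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}

\title{The Bogomolov--Tian--Todorov theorem for global quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth Calabi--Yau stack $[Y/G]$ with projective good moduli space, we show that deformations are unobstructed as soon as the stack of nonzero nilpotent infinitesimal automorphisms has codimension at least three. If the stabilizers have no unipotent elements, the whole DG Lie algebra of polyvector fields is homotopy abelian. The bound is sharp: we construct obstructed examples in codimensions one and two. As an application, we prove unobstructedness for a class of singular Calabi--Yau varieties arising as quotients by reductive groups.
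\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec_intro}

The theorem of Bogomolov, Tian and Todorov \cite{Bog78, Tia87, Tod89} says that a smooth projective variety with trivial canonical bundle has unobstructed deformations. In its modern form, it says that the DG Lie algebra governing these deformations is homotopy abelian, and that so is the larger DG Lie algebra of polyvector fields \cite{BK98, KKP08, IM10}.

It is a long-standing problem to determine how far this persists beyond manifolds. There are extensions to nodal varieties and to orbifolds \cite{Kaw92, Ran93, GS21}, to log smooth spaces \cite{FP22}, and to several classes of isolated or complete intersection singularities \cite{FL24, Fri25}. On the other hand, Gross \cite{Gro97} found obstructed Calabi--Yau varieties with canonical singularities, and Bakker, Guenancia and Lehn \cite{BGL22} have asked what happens for locally trivial deformations. After orbifolds, the next smooth objects to consider are Artin stacks. They appear whenever a moduli problem has strictly semistable objects, and their Hodge theory is known to be well behaved \cite{Tel00, HLP20, KP22}. We know of no version of the Bogomolov--Tian--Todorov theorem for them. In this paper, we settle the question for global quotients.

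Thus, let $X = [Y/G]$, where $G$ is reductive, $Y$ is smooth, and $Y$ has a projective good quotient $M$. Let $n = \dim X$, and suppose that $\omega_X$ is trivial. The classical proof identifies $\Lambda^p T$ with $\Omega^{n-p}$, and then invokes the degeneration of the Hodge-to-de Rham spectral sequence. Teleman \cite{Tel00} has proved this degeneration for $X$, so one might expect nothing to change. However, the identification is no longer available. The tangent complex $\bT_X = [\frg \otimes \cO_Y \to T_Y]$ lives in degrees $-1,0$, while the cotangent complex $\bL_X$ lives in degrees $0,1$. What one gets from polyvectors is a second de Rham complex
\begin{equation} \label{integral_intro}
\ldots \xrightarrow{\ d\ } \omega_X \otimes \Lambda^2 \bT_X \xrightarrow{\ d\ } \omega_X \otimes \bT_X \xrightarrow{\ d\ } \omega_X ,
\end{equation}
which is unbounded to the left, whereas the usual one is unbounded to the right. Borrowing a term from supergeometry, we call it the complex of \emph{integral forms}. Its spectral sequence need not degenerate. The failure is caused by unipotent automorphisms, and is measured by the following number.

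\begin{defn} \label{c_def}
Let $\Nil(X)$ be the stack of pairs $(x,\xi)$, where $x$ is a point of $X$ and $\xi$ is a nonzero nilpotent element in the Lie algebra of ${\rm Aut}(x)$. The \emph{nilpotent codimension} of $X$ is $c(X) = \dim X - \dim \Nil(X)$. Explicitly,
\begin{equation} \label{c_formula}
c(X) \,=\, \min_{e} \, \bigl( \dim Y - \dim Y^e - \dim (G \cdot e) \bigr),
\end{equation}
where $e$ runs over the nonzero nilpotent elements of $\frg$ whose zero locus $Y^e \subset Y$ is nonempty. If there is no such $e$, we put $c(X) = \infty$.
\end{defn}

For example, $c(X) = \infty$ exactly when the identity component of every stabilizer is a torus. Our main result is the following.

\begin{thm}[=Theorems \ref{BTT_thm}, \ref{obstructed_thm}] \label{main_intro}
Let $X$ be a smooth global quotient with projective good moduli space, such that $\omega_X$ is torsion.
\begin{enumerate}
\item If $c(X) \geq 3$, then the DG Lie algebra $R\Gamma(X,\bT_X)$ is homotopy abelian, and $X$ has unobstructed deformations.
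\item If $c(X) = \infty$, then the DG Lie algebra of all polyvector fields on $X$ is homotopy abelian.
\end{enumerate}
The bound in (1) cannot be lowered. In every dimension $\geq 5$, there are such stacks with $c(X) = 2$, and others with $c(X) = 1$, that have trivial canonical bundle and obstructed deformations.
\end{thm}

In particular, for a connected reductive group $G$, the Bogomolov--Tian--Todorov theorem holds for all quotients by $G$ if and only if $G$ is a torus (Corollary \ref{torus_cor}). The positive part rests on a degeneration theorem, in which $\omega_X$ is arbitrary.

\begin{thm}[=Theorem \ref{degen_thm}] \label{degen_intro}
Let $X$ be a smooth global quotient with projective good moduli space. In the spectral sequence of \eqref{integral_intro}, no nonzero differential enters or leaves a term $H^q(X, \omega_X \otimes \Lambda^p \bT_X)$ with $2p < c(X)$.
\end{thm}

As an application, suppose in the situation of Theorem \ref{main_intro}(1) that $Y \to M$ is a principal bundle away from a subset of codimension three in $Y$. Then the question of \cite{BGL22} has a positive answer for the singular variety $M$. If the codimension is at least four, then all deformations of $M$ are unobstructed (Corollary \ref{singular_cor}). The singularities in question are in general neither isolated, nor complete intersections, nor quotients by finite groups. Determinantal Calabi--Yau varieties are examples (Example \ref{det_example}). We make no claim about stacks that are not global quotients, or about the question of \cite{BGL22} for other singularities.

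We now outline the proof. In Section \ref{Cartan_sec}, we use the Cartan model for polyvector fields, due to Yeung \cite{Yeu21}, to write \eqref{integral_intro} as an honest bicomplex. Ordinary forms in Cartan model are equivariant polynomial functions from $\frg$ to $\Omega^{\bullet}_Y$. Integral forms are obtained by replacing functions on $\frg$ with local cohomology at the origin.%
\footnote{This is an algebraic counterpart of the equivariant cohomology with generalized coefficients of Kumar and Vergne \cite{KV93}.}
Theorem \ref{degen_intro} is then proved in Section \ref{degen_sec} in three steps:
\begin{enumerate}
\item Enlarge the support from the origin to the nilpotent cone $\cN \subset \frg$, compatibly with the de Rham differential.
\item Show that the complex with supports in $\cN$ degenerates. The reason is that $\cN$ is cut out by invariant polynomials, and these act on Cartan forms as Hodge classes.
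\item Show that a nonzero nilpotent orbit does not contribute in polyvector degrees $p < c(X)/2$. This is a computation with $\fsl_2$-triples.
\end{enumerate}
Unobstructedness is deduced in Section \ref{BTT_sec}, and the obstructed examples are constructed in Section \ref{obstructed_sec}. Appendix \ref{app_ddbar} puts the results of Kirwan and Teleman in the form needed for Step 2. Appendix \ref{app_def} verifies that the Cartan model controls the deformations of the stack.

\vspace{0.2cm}

\textbf{Notations and conventions.}

We work over $\bC$. Throughout, $G$ is a connected reductive group, and $Y$ is a smooth connected $G$-variety with a good quotient $\pi : Y \to M$, where $M$ is projective. This means that $\pi$ is affine and $G$-invariant, and that $(\pi_* \cO_Y)^G = \cO_M$. We write $X = [Y/G]$ and
\[
m = \dim Y, \qquad g = \dim G, \qquad n = m - g .
\]
We also assume $g \geq 1$. Neither this nor the connectedness of $G$ restricts $X$, since one can replace $(Y,G)$ by $(\GL_N \times^G Y, \GL_N)$. As $\det \frg$ is trivial, $\omega_X$ is the equivariant line bundle $\omega_Y$. An element of $\frg$ is \emph{nilpotent} if it is tangent to a unipotent subgroup.

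Fix a basis $e_a$ of $\frg$, with dual basis $x^a$. Put $R = \cO(\frg) = \bC[x^a]$ and $S = R^G$. On any smooth $G$-variety, $v_a$ denotes the vector field such that $e_a$ acts on functions and forms by the Lie derivative $L_{v_a}$. On $\frg$ itself we have $\sum_a x^a v_a = 0$, because $[\xi,\xi] = 0$.

Fix a finite affine open cover $\frU$ of $M$. For a complex of sheaves $\cF$ on $M$, we write $\TW(\cF)$ for the Thom--Whitney totalization of its \v{C}ech object. It inherits the multilinear operations on $\cF$, and integration gives a natural quasi-isomorphism from it to the \v{C}ech complex (see, for example, \cite{IM10}). Commutators are graded. A DG Lie algebra is \emph{homotopy abelian} if it is quasi-isomorphic to one with zero bracket. Its deformation functor is then unobstructed.

\section{Integral forms and polyvectors in Cartan model} \label{Cartan_sec}

The complexes in this section carry two gradings, the \emph{degree} and the \emph{weight}. Only the degree contributes to signs. We always require that the quantity $(\text{degree}) - 2(\text{weight})$ be bounded. In particular, only finitely many weights occur in each degree.

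\begin{defn}
A \emph{mixed complex} is a bigraded vector space $C$ with anticommuting differentials $\delta$ and $d$ of degree $1$, where $\delta$ has weight $0$ and $d$ has weight $1$. A map of mixed complexes is a \emph{quasi-isomorphism} if it is one for $\delta$. We write $F^w C$ for the part of weight $\geq w$, regarded as a complex under $\delta + d$. We say that $C$ is \emph{degenerate} if $H(F^w C) \to H(C, \delta + d)$ is injective for every $w$.
\end{defn}

The filtration $F$ is finite in each degree. Hence a map that is a quasi-isomorphism in all weights $\geq w$ induces an isomorphism on $H(F^w)$. In particular, degeneracy is invariant under quasi-isomorphisms. It holds whenever $d = 0$.

We give each $x^a \in R$ degree $2$ and weight $1$, and we give $\Omega^j_Y$ degree $j$ and weight $j$.

\begin{defn} \label{coeff_def}
A \emph{coefficient system} is a bigraded $R$-module $E$ with a compatible rational $G$-action, together with $R$-linear $G$-equivariant differentials $\delta_E$ and $d_E$, of degree $1$ and of weights $0$ and $1$ respectively, such that
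\begin{equation} \label{coeff_eqn}
[\delta_E, d_E] \,=\, \sum_a x^a \rho(e_a).
\end{equation}
Here $\rho$ is the action of $\frg$ on $E$. The \emph{Cartan complex with coefficients in $E$} is the sheaf on $M$ given by
\[
\cC(E) = (\pi_* \Omega^{\bullet}_Y \otimes E)^G, \qquad \delta = \sum_a x^a \iota_{v_a} + \delta_E, \qquad d = d_Y + d_E ,
\]
where $d_Y$ is the de Rham differential. We write $C(E)$ for its alternating \v{C}ech complex with respect to $\frU$, with the \v{C}ech differential added to $\delta$.
\end{defn}

\begin{lem} \label{coeff_lem}
$C(E)$ is a mixed complex of $S$-modules. The functor $E \mapsto C(E)$ is exact, and it sends quasi-isomorphisms for $\delta_E$ to quasi-isomorphisms.
\end{lem}

\begin{proof}
Since $\delta_E$ and $d_E$ are $R$-linear, we have $\delta^2 = d^2 = 0$ and $[\delta,d] = \sum_a x^a (L_{v_a} + \rho(e_a))$. The last operator vanishes on invariants. Exactness holds because $G$ is reductive. For the final statement, use the finite filtrations by \v{C}ech degree and by form degree on $Y$.
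\end{proof}

The first example is $E = R$, with both differentials zero. This is the usual Cartan model. Since $\bL_X = [\Omega^1_Y \to \frg^* \otimes \cO_Y]$, the $\delta$-cohomology of $C(R)$ in weight $p$ and degree $p+q$ is $H^q(X, \Lambda^p \bL_X)$.

The second example is the local cohomology module
\[
D \,=\, H^g_{\{0\}}(\frg, \cO)[-g].
\]
After trivializing $\det \frg$, the residue pairing identifies $D$ with the graded dual of $R$. Thus $D = \Sym(\frg)$, where $x^a$ acts as $\partial / \partial e_a$, and where $\Sym^j(\frg)$ has weight $-g-j$ and degree $-g-2j$. The operators $\rho(e_a)$ on local cohomology are given by the vector fields $v_a$ on $\frg$, so $\sum_a x^a \rho(e_a) = 0$. Hence $D$ is a coefficient system with both differentials zero.

\begin{defn}
The mixed complex $C(D)$ is called the \emph{complex of integral forms} on $X$.
\end{defn}

To justify the name, notice that $\cC(D)$ has weights $\leq n$, and that its part of weight $n-p$ is
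\[
\bigoplus_{i+j=p} \bigl( \pi_* \Omega_Y^{m-i} \otimes \Sym^j(\frg) \bigr)^G ,
\]
with the $(i,j)$ summand in degree $n-p-j$. We have $\Omega_Y^{m-i} = \omega_Y \otimes \Lambda^i T_Y$, and $\delta$ is induced by the action map $\frg \to T_Y$. Therefore the $\delta$-cohomology of $C(D)$ in weight $n-p$ and degree $n-p+q$ is $H^q(X, \omega_X \otimes \Lambda^p \bT_X)$.

Next we recall the Cartan model for polyvectors from \cite{Yeu21}. It is the sheaf of algebras $\cP = \bigoplus_{p \geq 0} \cP^p$ on $M$ given by
\[
\cP^p = \bigoplus_{i+j=p} \bigl( \pi_* \Lambda^i T_Y \otimes \Sym^j(\frg) \bigr)^G, \qquad \delta = \sum_a v_a \wedge \frac{\partial}{\partial e_a},
\]
with the $(i,j)$ summand in degree $i$. Its bracket is the Schouten--Nijenhuis bracket of $Y$, extended linearly over $\Sym(\frg)$. It is shown in \cite{Yeu21} that this makes $\cP[1]$ a DG Lie algebra, and that over an affine open subset of $M$ it models the intrinsically defined polyvector fields of the stack. By the \emph{DG Lie algebra of polyvector fields on $X$} we mean $\TW(\cP)[1]$.

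We will mostly need the subalgebra $\cT = \cP^1[1]$. It is the two-term complex
\begin{equation} \label{T_def}
\cT \,=\, \bigl[\, (\pi_* \cO_Y \otimes \frg)^G \longrightarrow (\pi_* T_Y)^G \,\bigr], \qquad \sum_a f^a e_a \longmapsto - \sum_a f^a v_a ,
\end{equation}
in degrees $-1,0$. Its bracket is given by the commutator of vector fields and by their action on $\frg$-valued functions. The DG Lie algebra $\TW(\cT)$ is our model for $R\Gamma(X,\bT_X)$. It controls the deformations of $X$ (see Proposition \ref{control_prop}).

\section{Degeneration for integral forms} \label{degen_sec}

Write $S = \bC[f_1,\ldots,f_r]$, with each $f_i$ homogeneous. The common zero locus of the $f_i$ is the nilpotent cone $\cN$. Let
\[
\sK \,=\, \bigl[ S \to S[f_1^{-1}] \bigr] \otimes_S \ldots \otimes_S \bigl[ S \to S[f_r^{-1}] \bigr].
\]
An element of weight $w$ in the $k$-th term is given degree $k + 2w$. We regard $\sK$ as a mixed complex with $d = 0$. For any coefficient system $E$, the tensor product $\sK \otimes_S E$ is again a coefficient system. It computes the local cohomology of $E$ along $\cN$, and we have $C(\sK \otimes_S E) = \sK \otimes_S C(E)$.

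\begin{prop} \label{cone_degen}
The mixed complex $C(\sK \otimes_S R)$ is degenerate.
\end{prop}

\begin{proof}
By Proposition \ref{formal_prop}, $C(R)$ is connected by $S$-linear quasi-isomorphisms to a mixed complex with $d = 0$. Since $\sK$ is a finite complex of flat $S$-modules, the same is true of $\sK \otimes_S C(R)$.
\end{proof}

In the derived category of $R$-modules there is a map $D \to \sK \otimes_S R$ that enlarges the support. We need to realize it by maps of coefficient systems. It is for this purpose that we allowed $d_E \neq 0$ in Definition \ref{coeff_def}. We use the Jouanolou model for the cohomology of a punctured affine space, as in \cite{FHK19}. Let
\[
Q \,=\, \{\, (\xi,\eta) \in \frg \times \frg^* \mid \langle \eta, \xi \rangle = 1 \,\}.
\]
This is an affine $G$-variety, and $Q \to \frg \setminus \{0\}$ is a Zariski locally trivial bundle of affine spaces of dimension $g-1$. Let $J = \Gamma(Q, \Omega^{\bullet}_{Q/\frg})$. We give the coordinates of $\eta$ and their differentials weight $-1$, and we give a $k$-form of weight $w$ degree $k + 2w$.

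The invariant vector field $\tau = \sum_a x^a v_a$ on $Q$ projects to zero on $\frg$, so it is vertical. Let $\delta_J$ be the relative de Rham differential, and let $d_J = \iota_{\tau}$. On absolute forms we have $L_{\tau} = \sum_a ( x^a L_{v_a} + dx^a \wedge \iota_{v_a} )$. The second term vanishes on relative forms, so \eqref{coeff_eqn} holds. Thus $J$ is a coefficient system, and $R \to J$ is a map of coefficient systems. By the relative Poincar\'e lemma, $J$ is a complex of flat $R$-modules that computes $R\Gamma(\frg \setminus \{0\}, \cO)$. Put
\[
\widetilde{D} \,=\, {\rm cone}(R \to J)[-1].
\]

\begin{lem} \label{zigzag_lem}
There are maps of coefficient systems
\begin{equation} \label{zigzag}
D \longleftarrow \sK \otimes_S \widetilde{D} \longrightarrow \sK \otimes_S R .
\end{equation}
The left one is a quasi-isomorphism. The right one is surjective, with kernel $\sK \otimes_S J[-1]$.
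\end{lem}

\begin{proof}
The complex $\widetilde{D} = [R \to J^0 \to \ldots \to J^{g-1}]$ computes the local cohomology of $R$ at the origin. So it has cohomology only in the last term, and the projection from that term is a quasi-isomorphism $\widetilde{D} \to D$. This projection commutes with $d$, because $d_J$ lowers the form degree and hence has no component landing in $J^{g-1}$. The projection $\sK \otimes_S \widetilde{D} \to \widetilde{D}$ is a quasi-isomorphism, because $D[f_i^{-1}] = 0$ for each $i$. The composite of these two projections is the left map. The right map is induced by the projection $\widetilde{D} \to R$.
\end{proof}

It remains to bound the weights of $C(\sK \otimes_S J)$. Let $e \in \frg$ be a nonzero nilpotent element. Extend it to an $\fsl_2$-triple with semisimple element $h$, and let $\phi : \SL_2 \to G$ be the corresponding homomorphism. We say that a $j$-form on which $h$ acts by the scalar $l$ has \emph{$\kappa$-weight} $2j + l$. Contraction $\iota_e$ with the vector field of $e$ lowers $j$ by $1$ and raises $l$ by $2$, so it preserves $\kappa$-weights.

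\begin{lem} \label{Koszul_lem}
Let $U \subset M$ be an affine open subset, and let $Y_U = \pi^{-1}(U)$. Then all $\kappa$-weights on the cohomology of $(\Gamma(Y_U,\Omega^{\bullet}), \iota_e)$ are at most
\[
2m - \dim(G \cdot e) - c(X).
\]
If $c(X) = \infty$, this means that the cohomology is zero.
\end{lem}

\begin{proof}
This is a Koszul complex, so its cohomology is annihilated by the ideal of the zero scheme $Y_U^e$. Embed $Y_U$ as a closed subvariety of a representation of $\SL_2$. A vector annihilated by $e$ is a sum of highest weight vectors. Hence, for $y' \in Y_U^e$, the limit of $\phi({\rm diag}(t,t^{-1})) \cdot y'$ as $t \to 0$ exists and is fixed by $\SL_2$. Thus, as a module over $B = \cO(Y_U)^{\SL_2}$, the cohomology is supported on the image of the $\SL_2$-fixed locus. Each $\kappa$-weight space is a $B$-submodule. So it suffices to prove the bound after localizing $B$ near the image of a fixed point $y$.

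Let $V = T_y Y$. By Luna's slice theorem \cite{Lun73}, after such a localization there is an \'etale map $\Spec B \to V /\!/ \SL_2$ with $Y_U \cong \Spec B \times_{V /\!/ \SL_2} V$. Our complex is then obtained from $(\Gamma(V,\Omega^{\bullet}), \iota_e)$ by a flat base change in $\kappa$-weight zero. The cohomology of the latter complex is
\[
\Sym \bigl( {\rm coker}(e|_{V^*}) \bigr) \otimes \Lambda \bigl( \ker(e|_{V^*}) \bigr),
\]
where the second factor consists of constant forms.

Let $l_1,\ldots,l_b$ be the highest weights of the irreducible summands of $V^*$. The generators of the first factor have $\kappa$-weights $-l_i \leq 0$. Those of the second have $\kappa$-weights $l_i + 2$. Since $\sum_i (l_i + 1) = m$, all $\kappa$-weights are at most $\sum_i (l_i + 2) = m + b$. Finally, $b = \dim V^e = \dim_y Y^e$, and by \eqref{c_formula} this is at most $m - \dim(G \cdot e) - c(X)$.
\end{proof}

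\begin{prop} \label{weight_prop}
The complex $(C(\sK \otimes_S J), \delta)$ is acyclic in every weight $w$ such that $2w > 2n - c(X)$.
\end{prop}

\begin{proof}
It suffices to prove this for the sections of $\cC(\sK \otimes_S J)$ over an affine open subset $U \subset M$. Let $t \in \bG_m$ act on elements of weight $w$ by $t^{2w}$. In particular, it acts on the vector space $\frg$ by $t^{-2}$. Consider the complex
\[
\cW \,=\, \Bigl( \Gamma(Y_U, \Omega^{\bullet}) \otimes \cO_{\frg} \,,\ \sum_a x^a \iota_{v_a} \Bigr).
\]
It is a finite complex of $G \times \bG_m$-equivariant free $\cO_{\frg}$-modules. Up to a shift of degrees in each weight, the complex under consideration computes
\[
R\Gamma_{\cN \setminus \{0\}} (\frg \setminus \{0\}, \cW)^G .
\]
The set $\cN \setminus \{0\}$ is a finite union of $G$-orbits, each stable under $\bG_m$. By the long exact sequences of local cohomology, it suffices to bound the weights of the invariant local cohomology of $\cW$ along a single orbit $O = G \cdot e$.

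Let $N$ be the normal bundle of $O$ in $\frg$. Since $O$ is smooth, $\cO_{\frg}$ has only one local cohomology sheaf along $O$. This sheaf has an exhaustive increasing filtration by order of pole, with graded pieces $\Sym^k N \otimes \det N$ for $k \geq 0$. So it suffices to bound the weights of
\begin{equation} \label{orbit_term}
R\Gamma \bigl( O,\ \Sym^k N \otimes \det N \otimes \cW|_O \bigr)^G \,=\, R\Gamma \bigl( G_e,\ \Sym^k N_e \otimes \det N_e \otimes \cW_e \bigr).
\end{equation}
Here $G_e$ is the centralizer of $e$, and the fibres at $e$ are $N_e = \frg / [e,\frg]$ and $\cW_e = (\Gamma(Y_U,\Omega^{\bullet}), \iota_e)$.

The one-parameter subgroup $\kappa(t) = (\phi({\rm diag}(t,t^{-1})), t)$ of $G \times \bG_m$ fixes $e$. The action of $\bG_m$ on the left hand side of \eqref{orbit_term} corresponds to the action of $\kappa$ on the right hand side. Let $\fru$ be the Lie algebra of the unipotent radical of $G_e$. As a $\kappa$-module, the cohomology of \eqref{orbit_term} is then a subquotient of
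\[
\Lambda(\fru^*) \otimes \Sym^k N_e \otimes \det N_e \otimes H(\cW_e).
\]
We estimate the four factors.

The weights of $h$ on $\fru \subset \ker({\rm ad}\, e)$ are $\geq 0$, so the $\kappa$-weights on $\Lambda(\fru^*)$ are $\leq 0$. Let $k_1,\ldots,k_s$ be the highest weights of the irreducible $\SL_2$-summands of $\frg$, so that $s = g - \dim O$ and $\sum_i (k_i + 1) = g$. The space $N_e$ is spanned by lowest weight vectors, so its $\kappa$-weights are $-k_i - 2$. Hence the $\kappa$-weights on $\Sym^k N_e$ are $\leq 0$, and $\det N_e$ has $\kappa$-weight $-g-s = \dim O - 2g$. The last factor is bounded by Lemma \ref{Koszul_lem}.

Altogether, a weight $w$ that occurs in the cohomology of \eqref{orbit_term} satisfies
\[
2w \,\leq\, (\dim O - 2g) + (2m - \dim O - c(X)) \,=\, 2n - c(X). \qedhere
\]
\end{proof}

We can now combine the three steps.

\begin{thm} \label{degen_thm}
If $2p < c(X)$, then the map $H(F^{n-p} C(D)) \to H(C(D), \delta + d)$ is injective. Hence
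\[
H^q(X, \omega_X \otimes \Lambda^p \bT_X) \,\cong\, {\rm gr}_F^{n-p} H^{n-p+q}(C(D), \delta + d) \qquad \text{for all } q .
\]
In particular, $C(D)$ is degenerate if $c(X) = \infty$.
\end{thm}

\begin{proof}
Apply $C(-)$ to \eqref{zigzag}, and write $C' = C(\sK \otimes_S \widetilde{D})$ and $C'' = C(\sK \otimes_S R)$. By Lemmas \ref{coeff_lem} and \ref{zigzag_lem}, we may replace $C(D)$ by $C'$. By Proposition \ref{weight_prop}, the map $C' \to C''$ is a quasi-isomorphism in all weights $\geq n-p$. So the first map in
\[
H(F^{n-p} C') \longrightarrow H(F^{n-p} C'') \longrightarrow H(C'', \delta + d)
\]
is an isomorphism. The second is injective by Proposition \ref{cone_degen}. The composite factors through $H(C', \delta + d)$, and this proves the first statement. The second statement follows by applying the first to $p$ and to $p-1$.
\end{proof}

\section{Unobstructedness of Calabi--Yau quotients} \label{BTT_sec}

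We will use the following known criteria. For (1), see \cite{KKP08, IM10}. Part (2) is the method of Iacono and Manetti \cite{IM10}, in the form given in \cite{Iac17}. For (3), see \cite{Ter08, KKP08, Iac17}.

\begin{lem} \label{criteria}
\begin{enumerate}
\item If a map of DG Lie algebras is injective on cohomology and its target is homotopy abelian, then so is its source.
\item Let $(\sL,\delta)$ and $(\sN,\partial)$ be DG Lie algebras, and let $\sH \subset \sN$ be a DG Lie subalgebra. Let $i : \sL \to \sN$ be a linear map of degree $-1$ such that
\[
[i_a,i_b] = 0, \qquad i_{[a,b]} = [i_a, \partial i_b], \qquad \partial i_a + i_{\delta a} \in \sH
\]
for all $a,b$. If $\sH \to \sN$ and $i : \sL \to (\sN/\sH)[-1]$ are injective on cohomology, then $\sL$ is homotopy abelian.
\item Let $(P,\delta,\Delta)$ be a DG Batalin--Vilkovisky algebra. Suppose that every $\delta$-cocycle $a_0$ extends to a sequence $a_0,a_1,\ldots$ with $\Delta a_k + \delta a_{k+1} = 0$. Then the DG Lie algebra $P[1]$ is homotopy abelian.
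\end{enumerate}
\end{lem}

\begin{thm} \label{BTT_thm}
Assume that $\omega_X$ is torsion.
\begin{enumerate}
\item If $c(X) \geq 3$, then $\TW(\cT)$ is homotopy abelian, and $X$ has unobstructed deformations.
\item If $c(X) = \infty$, then $\TW(\cP)[1]$ is homotopy abelian.
\end{enumerate}
\end{thm}

\begin{proof}
We first reduce to the case of trivial $\omega_X$. The roots of an invariant trivialization of a power of $\omega_Y$ form a $G$-equivariant finite \'etale cover of $Y$. Let $Y'$ be a connected component of it, and let $\Gamma$ be the Galois group of $Y' \to Y$. The actions of $\Gamma$ and $G$ commute. The good quotient of $Y'$ is finite over $M$, hence projective. The Lie algebras of the stabilizers do not change, so $c([Y'/G]) = c(X)$. If we use the pullback of the cover $\frU$, then our DG Lie algebras for $Y$ are the $\Gamma$-invariants in those for $Y'$. By Lemma \ref{criteria}(1), we may replace $Y$ by $Y'$. Thus we may assume that $Y$ has an invariant volume form $\sigma$.

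The algebra $\cP$ acts on $\cC(D) = (\pi_* \Omega^{\bullet}_Y \otimes \Sym(\frg))^G$, by contraction on the first factor and by multiplication on the second. This action is compatible with $\delta$. It makes $\cC(D)$ a free module on the generator $\sigma \otimes 1$, which is annihilated by $\delta$ and by $d$. The resulting isomorphism sends $\cP^p$ to the part of weight $n-p$.

For (1), let $\sL = \TW(\cT)$, and let $\sV = \TW(\cC(D))$ with the differential $\delta + d$. Let $\sN$ be the DG Lie algebra of graded endomorphisms of $\sV$, and let $\sH$ be the subalgebra of those that preserve $F^n \sV$. For $a \in \sL$, let $i_a$ be its action on $\sV$. We have
\[
[i_a,i_b] = 0, \qquad [\delta, i_a] = - i_{\delta a}, \qquad [i_a,[d,i_b]] = i_{[a,b]} .
\]
Indeed, it suffices to check these on $\cC(D)$. There the first is clear, and the second follows from \eqref{T_def}. The third is the usual Cartan identity for functions and vector fields on $Y$, extended linearly over $\Sym(\frg)$. Moreover, $[d,i_a]$ preserves the weight, and so lies in $\sH$. Thus the three displayed conditions of Lemma \ref{criteria}(2) hold.

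Since $c(X) \geq 3$, Theorem \ref{degen_thm} applies to $p = 0$ and $p = 1$. So both inclusions $F^n \sV \subset F^{n-1} \sV \subset \sV$ are injective on cohomology. It follows that $F^n \sV$ is a direct summand of the complex $\sV$. Hence $\sH$ is a direct summand of the complex $\sN$. It also follows that $F^{n-1} \sV / F^n \sV \to \sV / F^n \sV$ is injective on cohomology. Now $\sN / \sH = \Hom(F^n \sV, \sV / F^n \sV)$. The composite of $i$ with evaluation at $\sigma \otimes 1$ identifies $\sL$, up to shift, with the subcomplex $F^{n-1} \sV / F^n \sV$ of $\sV / F^n \sV$. So $i$ is injective on cohomology, and $\sL$ is homotopy abelian. Unobstructedness follows from Proposition \ref{control_prop}.

For (2), transport $d$ to an operator $\Delta$ on $\cP$. This is the divergence operator of $\sigma$, extended linearly over $\Sym(\frg)$. So it generates the bracket of $\cP$. It anticommutes with $\delta$ by Lemma \ref{coeff_lem}. Hence $\TW(\cP)$ is a DG Batalin--Vilkovisky algebra. By Theorem \ref{degen_thm}, the map $H(F^w \sV) \to H(F^w \sV / F^{w+1} \sV)$ is surjective for every $w$. In other words, every $\delta$-cocycle of weight $w$ extends to a $(\delta + d)$-cocycle by terms of higher weight. This is the hypothesis of Lemma \ref{criteria}(3).
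\end{proof}

We now pass from the stack to its good moduli space.

\begin{cor} \label{singular_cor}
Assume that the canonical class of $M$ is torsion and that $c(X) \geq 3$. Let $M^{\circ} \subset M$ be a nonempty open subset over which $\pi$ is a principal $G$-bundle, and let $Z = Y \setminus \pi^{-1}(M^{\circ})$.
\begin{enumerate}
\item If $Z$ has codimension $\geq 3$ in $Y$, then the locally trivial deformations of $M$ are unobstructed.
\item If $Z$ has codimension $\geq 4$ in $Y$, then all flat deformations of $M$ are unobstructed.
\end{enumerate}
\end{cor}

\begin{proof}
Write $j$ for both inclusions $M^{\circ} \subset M$ and $Y \setminus Z \subset Y$. Since $Z$ has codimension $\geq 2$, we have $j_* \cO_{M^{\circ}} = \cO_M$. For the same reason, a trivialization of a power of $\omega_{M^{\circ}}$ extends to $X$. So $\omega_X$ is torsion.

The map $\frg \otimes \cO_Y \to T_Y$ is injective. Its cokernel $\cQ$ therefore has projective dimension $\leq 1$, and has depth $\geq {\rm codim}\, Z - 1$ along $Z$. In case (1), this gives $\cQ = j_* j^* \cQ$. Hence
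\[
(\pi_* \cQ)^G \,=\, j_* T_{M^{\circ}} \,=\, T_M ,
\]
where $T_M$ is the sheaf of derivations of $\cO_M$. Thus the natural map of sheaves of DG Lie algebras $\cT \to T_M$ is a quasi-isomorphism. Since $\TW(T_M)$ controls the locally trivial deformations of $M$, part (1) follows from Theorem \ref{BTT_thm}.

In case (2), let $U \subset M$ be an affine open subset, and let $U^{\circ} = U \cap M^{\circ}$. We have $H^1(U^{\circ}, T_{U^{\circ}}) = H^2_Z(\pi^{-1}(U), \cQ)^G = 0$. So any deformation $U'$ of $U$ over an Artin local algebra is trivial on the smooth variety $U^{\circ}$. By flatness and induction on the length of the base, restriction of functions from $U'$ to $U'|_{U^{\circ}}$ is an isomorphism. Hence $U'$ is trivial. Thus every deformation of $M$ is locally trivial, and (2) follows from (1).
\end{proof}

\begin{exmp} \label{det_example}
Let $\cE$ and $\cF$ be vector bundles of rank $k$ on a smooth projective variety $P$, with $\cE^* \otimes \cF$ globally generated. Let $\varphi : \cE \to \cF$ be general, and let $0 < r < k$. The locus $M \subset P$ where $\varphi$ has rank $\leq r$ is the good quotient by $G = \GL_r$ of
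\[
Y \,=\, \{\, (z,\ a : \cE_z \to \bC^r,\ b : \bC^r \to \cF_z) \mid z \in P,\ ba = \varphi_z \,\}.
\]
If $M$ is disconnected, we treat each component separately. As $\varphi$ varies, these spaces form an affine bundle over the space of all triples $(z,a,b)$. Hence, for general $\varphi$, the variety $Y$ is smooth, and the conditions on $(a,b)$ below have the expected codimension whenever they can be satisfied.

For $e$ nilpotent of rank $l \geq 1$, the locus $Y^e = \{ea = 0,\ be = 0\}$ has codimension $2kl$, and $\dim(G \cdot e) \leq 2rl - 2$. So $c(X) \geq 2(k-r) + 2 \geq 4$. By adjunction, $\omega_X$ is the pullback of
\[
\omega_P \otimes (\det \cE^* \otimes \det \cF)^{k-r}.
\]
Suppose that this line bundle is torsion on $M$. Then $X$ is unobstructed. The map $\pi$ is a principal bundle where $\varphi$ has rank exactly $r$, and the complement of this locus in $Y$ has codimension $\geq k-r+1$. So $M$ has unobstructed locally trivial deformations if $k - r \geq 2$, and unobstructed deformations if $k - r \geq 3$. No assumption is made on the deformations of $P$, $\cE$ or $\cF$.
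\end{exmp}

\section{Obstructed Calabi--Yau quotients} \label{obstructed_sec}

Small representations of $\SL_2$ are known to cause trouble for the canonical sheaf of a quotient (see \cite{Kno89} and \cite[(4.3)]{Tel00}). We now use two such representations to show that the bound in Theorem \ref{BTT_thm} is sharp.

Let $G = \SL_2$, and let $V = W \otimes \bC^k$ be one of the following six-dimensional representations:
\[
W = \fsl_2,\ \ k = 2, \qquad \text{or} \qquad W = \bC^2,\ \ k = 3 .
\]
In both cases the ring of invariants is freely generated by three quadrics. These are the scalar products in the first case, and the $2 \times 2$ minors in the second. So the quotient map is a quadratic map $q : V \to B$, where $B = \Sym^2 \bC^2$ or $B = \Lambda^2 \bC^3$. The group $\SL_k$ acts on $V$ and on $B$, commuting with $G$ and with $q$.

Let $M$ be an abelian variety of dimension $n \geq 5$, let $\cL$ be a very ample line bundle on it, and let $s \in H^0(M, B \otimes \cL^2)$ be general. Inside the total space of $V \otimes \cL$, consider
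\begin{equation} \label{example_Y}
Y \,=\, \{\, (z,v) \mid z \in M,\ v \in V \otimes \cL_z,\ q(v) = s(z) \,\}.
\end{equation}

\begin{thm} \label{obstructed_thm}
The stack $X = [Y/\SL_2]$ is smooth of dimension $n$, has trivial canonical bundle, and has good moduli space $M$. It satisfies $c(X) = 4-k$. It has a first order deformation that does not extend to second order.
\end{thm}

\begin{proof}
Since $\cL^2$ is globally generated, the spaces \eqref{example_Y} for all $s$ form an affine bundle over the total space of $V \otimes \cL$. By generic smoothness, the equation in \eqref{example_Y} is transverse for general $s$. So $Y$ is smooth of dimension $n+3$. Taking invariants commutes with base change along $s$, so the good quotient of $Y$ is $M$. In particular, $Y$ is connected. By adjunction, $\omega_Y$ is the pullback of $\omega_M \otimes \cL^{-6} \otimes (\cL^2)^3 = \cO_M$. This identification is $G$-equivariant.

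Let $Z \subset M$ be the zero locus of $s$. It is smooth of dimension $n-3$. For $e \neq 0$ nilpotent, $V^e$ has dimension $k$, and $q$ vanishes on it. So $Y^e$ is the total space of $V^e \otimes \cL|_Z$. By \eqref{c_formula}, we get $c(X) = (n+3) - (n-3+k) - 2 = 4-k$.

To detect an obstruction, we restrict to the fixed locus. Since $V^G = 0$, the fixed locus $Y^G$ is $Z$, embedded by the zero section. Since $q$ is quadratic, its normal bundle in $Y$ is $W \otimes \cF$, where $\cF = \bC^k \otimes \cL|_Z$. An invariant vector field on $Y$ is tangent to $Y^G$, and acts on the normal bundle compatibly with $G$. As $W$ is irreducible, it induces a vector field on $\bP(\cF) = Z \times \bP^{k-1}$. An equivariant function $Y \to \frg$ vanishes on $Y^G$, because $\frg^G = 0$. Its image under \eqref{T_def} therefore vanishes to second order along $Y^G$, and induces zero on $\bP(\cF)$. Thus we have a map of sheaves of DG Lie algebras on $M$
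\[
\gamma \,:\, \cT \longrightarrow T_Z \ltimes (\cO_Z \otimes \fsl_k),
\]
whose target is the direct image of the tangent sheaf of $Z \times \bP^{k-1}$.

Choose $\alpha, \beta \in H^1(M,\cO)$ with $\alpha \cup \beta \neq 0$. Choose $a,b \in \fsl_k$ such that $a$, $b$ and $[a,b]$ are linearly independent. The class $\xi = \alpha \otimes a + \beta \otimes b$ defines a deformation of the trivial $\SL_k$-bundle on $M$ over $\bC[\epsilon]/(\epsilon^2)$. Twist $V$, $B$ and $q$ by this bundle. Since $H^1(M, B \otimes \cL^2) = 0$, the section $s$ extends to a section $s_{\epsilon}$ of the twist of $B \otimes \cL^2$. The equation $q(v) = s_{\epsilon}$ then defines a $G$-equivariant first order deformation of $Y$. Let $\theta \in H^1(M,\cT)$ be its class.

The fixed locus of this deformation is $Z_{\epsilon} = \{s_{\epsilon} = 0\}$. The induced deformation of $\bP(\cF)$ is the restriction to $Z_{\epsilon}$ of the $\bP^{k-1}$-bundle defined by $\xi$. Hence $\gamma(\theta) = \eta + \xi|_Z$ for some $\eta \in H^1(Z,T_Z)$. The component of $\frac{1}{2} \gamma([\theta,\theta])$ in $H^2(Z,\cO) \otimes \fsl_k$ is therefore
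\[
\eta(\alpha|_Z) \otimes a \,+\, \eta(\beta|_Z) \otimes b \,+\, (\alpha \cup \beta)|_Z \otimes [a,b].
\]

It remains to see that $(\alpha \cup \beta)|_Z \neq 0$. The ideal sheaf $I_Z$ has a Koszul resolution by direct sums of copies of $\cL^{-2}$, $\cL^{-4}$ and $\cL^{-6}$. These have cohomology only in degree $n \geq 5$, so $H^2(M,I_Z) = 0$. Hence $H^2(M,\cO) \to H^2(Z,\cO)$ is injective. We conclude that $[\theta,\theta] \neq 0$. By Proposition \ref{control_prop}, the deformation $\theta$ of $X$ does not extend over $\bC[\epsilon]/(\epsilon^3)$.
\end{proof}

\begin{cor} \label{torus_cor}
Let $G$ be a connected reductive group. Then $G$ is a torus if and only if every smooth stack $[Y/G]$ with projective good moduli space and trivial canonical bundle has unobstructed deformations.
\end{cor}

\begin{proof}
If $G$ is a torus, then $c([Y/G]) = \infty$, and Theorem \ref{BTT_thm} applies. Otherwise, $G$ has a subgroup $H$ isomorphic to $\SL_2$ or to ${\rm PGL}_2$. For $W = \fsl_2$, the action on \eqref{example_Y} factors through ${\rm PGL}_2$, and the proof of Theorem \ref{obstructed_thm} applies to either group. So $[(G \times^H Y)/G] = [Y/H]$ is obstructed.
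\end{proof}

\appendix

\section{The $d\delta$-lemma for global quotients} \label{app_ddbar}

In this appendix, we derive a chain-level statement from the work of Kirwan and Teleman. For compact K\"ahler $G$-manifolds, such a statement is due to Lillywhite \cite{Lil03}. The purity statement in Lemma \ref{ddbar_lem} is Teleman's. We spell out the argument because we need it for one specific bicomplex.

\begin{prop} \label{formal_prop}
The mixed complex $C(R)$ is connected by $S$-linear quasi-isomorphisms to a mixed complex with $d = 0$.
\end{prop}

We first recall why $Y$ is a semistable locus. Choose a $G$-stable coherent subsheaf $\cE$ that generates the algebra $\pi_* \cO_Y$. Take the closure of $Y$ in $\bP_M(\cE \oplus \cO)$, and resolve it equivariantly by blowing up centers at infinity. This gives a smooth projective $G$-variety $\bar{Y} \supset Y$ over $M$. Subtracting exceptional divisors from a large multiple of the hyperplane at infinity, we get a relatively ample invariant effective divisor $\bar{Y}_{\infty}$ with support $\bar{Y} \setminus Y$. For $\cL$ sufficiently ample on $M$, the line bundle $\cO(\bar{Y}_{\infty}) \otimes \cL$ is ample. The invariant sections of its $k$-th power come from $H^0(M,\cL^k)$, as one sees by restricting to $Y$. So for $k > 0$ they all vanish on $\bar{Y}_{\infty}$, and for large $k$ they have no common zero in $Y$. Hence $Y = \bar{Y}^{ss}$.

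Consider the Kirwan--Ness stratification of $\bar{Y}$ into connected strata \cite[\S 1]{Tel00}. An unstable stratum $\Sigma$ comes with a one-parameter subgroup $\lambda$ of $G$, with centralizer $L$, and with a center $Z^{\circ} \subset \Sigma^{\lambda}$. The center is a smooth $L$-variety with a projective good quotient. For a smooth stack, write $b_k$ for the Betti numbers, and put $h^{p,q} = \dim H^q(\Lambda^p \bL)$. Let $Y' \subset \bar{Y}$ be an open union of strata, and let $\Sigma \subset Y'$ be a closed unstable stratum of codimension $s$. We use the following results.
\begin{enumerate}[(a)]
\item (Kirwan \cite{Kir84}) We have $H^*([\bar{Y}/G]) \cong H^*(\bar{Y}) \otimes S$ as graded vector spaces. This cohomology injects into $H^*_T(\bar{Y}^T)$, for $T$ a maximal torus, and it surjects onto $H^*(X)$. Moreover,
\[
b_k([Y'/G]) = b_k([(Y' \setminus \Sigma)/G]) + b_{k-2s}([Z^{\circ}/L]).
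\]
\item (Teleman \cite[\S 7]{Tel00}) For each of the stacks $[Y'/G]$ and $[Z^{\circ}/L]$, the Hodge-to-de Rham spectral sequence degenerates. That is, $b_k = \sum_{p+q=k} h^{p,q}$.
\item (Teleman \cite[\S\S 2, 7]{Tel00}) There are isomorphisms
\[
H^q_{[\Sigma/G]}([Y'/G], \Lambda^p \bL) \,\cong\, H^{q-s}([Z^{\circ}/L], \Lambda^{p-s} \bL).
\]
\end{enumerate}
We recall the reason for (c). Let $N$ be the normal bundle of $\Sigma$, and let $\bL'$ be the relative cotangent complex of $[\Sigma/G] \to [Z^{\circ}/L]$. The local cohomology of $\Lambda^p \bL$ is filtered, with graded pieces
\[
\Sym^k N \otimes \Lambda^{s-i} N \otimes \Lambda^j \bL' \otimes \Lambda^{p-i-j} \bL_{[Z^{\circ}/L]}\,[-s].
\]
With the sign conventions of \cite[\S 2]{Tel00}, both $N$ and $\bL'$ have positive $\lambda$-weights. Complexes with positive weights have no cohomology on $[\Sigma/G]$, and pullback from $[Z^{\circ}/L]$ preserves the cohomology of complexes of weight zero. So only the piece with $k = j = 0$ and $i = s$ contributes.

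\begin{lem} \label{symmetry_lem}
We have $h^{p,q} = h^{q,p}$ for $[\bar{Y}/G]$ and for $X$.
\end{lem}

\begin{proof}
Let $S_k \subset S$ be the part of weight $k$. The group $G$ acts trivially on the Hodge cohomology of $\bar{Y}$. So filtering $\Lambda^p \bL$ by polynomial degree gives
\[
h^{p,q}([\bar{Y}/G]) \,\leq\, \sum_k h^{p-k,q-k}(\bar{Y}) \dim S_k .
\]
By (c) and the long exact sequence of local cohomology, we also have
\[
h^{p,q}([Y'/G]) \,\leq\, h^{p,q}([(Y' \setminus \Sigma)/G]) + h^{p-s,q-s}([Z^{\circ}/L]).
\]
By (a) and (b), both inequalities become equalities when summed over all $(p,q)$ with $p+q$ fixed. So both are equalities. The first proves the lemma for $[\bar{Y}/G]$. By induction on $\dim Y$, we may assume the symmetry for each $[Z^{\circ}/L]$. The second equality then gives it for $X$, upon removing the unstable strata one at a time.
\end{proof}

Let $K \subset G$ be a maximal compact subgroup. Our constructions do not depend on the basis $e_a$, so we may take it to be a real basis of the Lie algebra of $K$. Let $\cA^{\bullet,\bullet}$ denote smooth complex-valued forms. Put
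\[
A(Y) = (\cA^{\bullet,\bullet}(Y) \otimes R)^K, \qquad \delta = \bar{\partial} + \sum_a x^a \iota_{v_a}, \qquad d = \partial + \sum_a x^a \iota_{\bar{v}_a} .
\]
We give $x^a$ bidegree $(1,1)$. Then $\delta$ and $d$ have bidegrees $(0,1)$ and $(1,0)$. Their sum is the differential of the Cartan model for $H^*_K(Y) = H^*(X)$. So $A(Y)$ is a first quadrant bicomplex of $S$-modules, and complex conjugation exchanges its two differentials. We regard it as a mixed complex, whose weight is the first index. We define $A(\bar{Y})$ in the same way.

\begin{lem} \label{GAGA_lem}
The mixed complexes $C(R)$ and $A(Y)$ are connected by $S$-linear quasi-isomorphisms.
\end{lem}

\begin{proof}
Both map to the \v{C}ech complex of $U \mapsto A(\pi^{-1}(U))$ for the cover $\frU$. The map from $A(Y)$ is a quasi-isomorphism, by a $K$-invariant partition of unity. For the map from $C(R)$, filter by the holomorphic form degree on $Y$. The open sets $\pi^{-1}(U)$ are Stein, and averaging over $K$ commutes with $\bar{\partial}$. So it suffices to show that, for an equivariant vector bundle $\cF$ on $Y$, the \v{C}ech complexes of invariant algebraic sections and of invariant holomorphic sections have the same cohomology. By \cite{Nee89}, the sheaf of invariant holomorphic sections is the analytification of the coherent sheaf $(\pi_* \cF)^G$. The claim is therefore Serre's GAGA theorem on $M$.
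\end{proof}

\begin{lem} \label{ddbar_lem}
In $A(Y)$, we have $\ker \delta \cap {\rm im}\, d = \ker d \cap {\rm im}\, \delta = {\rm im}\, d\delta$.
\end{lem}

\begin{proof}
The $\delta$-cohomology of $A(Y)$ is the Hodge cohomology of $X$, by Lemma \ref{GAGA_lem}. The same holds for $A(\bar{Y})$ and $[\bar{Y}/G]$, by GAGA on $\bar{Y}$. By (b) and conjugation, both spectral sequences of each of these bicomplexes degenerate. Let $F$ and $\bar{F}$ be the resulting filtrations on the total cohomology $H^k$. By Lemma \ref{symmetry_lem}, in both cases we have
\begin{equation} \label{dim_count}
\dim F^p H^k + \dim \bar{F}^{k+1-p} H^k \,=\, \dim H^k .
\end{equation}

Restriction to $\bar{Y}^T$ is a map of bicomplexes $A(\bar{Y}) \to \cA^{\bullet,\bullet}(\bar{Y}^T) \otimes \cO(\mathfrak{t})$, where $T$ is chosen compatibly with $K$. It is injective on total cohomology by (a). Hodge theory on $\bar{Y}^T$ thus gives $F^p \cap \bar{F}^{k+1-p} = 0$ in $H^k([\bar{Y}/G])$. By \eqref{dim_count}, these two subspaces span $H^k([\bar{Y}/G])$. Restriction to $H^k(X)$ is surjective and preserves both filtrations. So $F^p + \bar{F}^{k+1-p} = H^k(X)$, and by \eqref{dim_count} the sum is direct.

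Thus both spectral sequences of $A(Y)$ degenerate, and the two filtrations on $H^k(X)$ are $k$-opposite. By \cite[Proposition 5.17]{DGMS75}, this is equivalent to the statement of the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formal_prop}]
By Lemma \ref{GAGA_lem}, it suffices to show that the $S$-linear inclusion $\ker d \subset A(Y)$ is a quasi-isomorphism. We apply Lemma \ref{ddbar_lem} twice. If $\delta a = 0$, then $da = d \delta b$ for some $b$, so $a - \delta b \in \ker d$ represents the class of $a$. If $a \in \ker d$ is $\delta$-exact, then $a = \delta d b$ for some $b$, and $db \in \ker d$.
\end{proof}

\section{The DG Lie algebra of deformations} \label{app_def}

Let $\Lambda$ be an Artin local $\bC$-algebra with maximal ideal $\frm$ and residue field $\bC$. A deformation of $X$ over $\Lambda$ is an Artin stack, flat over $\Lambda$, together with an equivalence of its closed fibre with $X$. Such deformations form a $2$-groupoid. We do not require the presentation of $X$ as a global quotient to deform.

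\begin{prop} \label{control_prop}
The functor of equivalence classes of deformations of $X$ is isomorphic to the deformation functor of the DG Lie algebra $\TW(\cT)$.
\end{prop}

\begin{proof}
Let $U \subset M$ be an affine open subset, and write $Y_U = \pi^{-1}(U)$ and $X_U = [Y_U/G]$. Quasi-coherent sheaves on $X_U$ have no higher cohomology. So the $G$-torsor $Y_U \to X_U$ extends to any deformation of $X_U$, uniquely up to isomorphism. Its total space is an equivariant deformation of the smooth affine variety $Y_U$. This is equivariantly trivial, because $H^1(X_U, T_Y) = 0$. Hence every deformation of $X_U$ is trivial.

By the uniqueness of the extended torsor, every automorphism of the trivial deformation is isomorphic to one induced by an equivariant automorphism of $Y_U \times \Spec \Lambda$ that is the identity modulo $\frm$. These form the group $\exp(\cT^0(U) \otimes \frm)$. The $2$-isomorphisms between the induced automorphisms are the gauge transformations of the torsor that are the identity modulo $\frm$. These form the group $\exp(\cT^{-1}(U) \otimes \frm)$, for the pointwise bracket of $\frg$-valued functions. By invariance, the pointwise bracket of $f, f' \in \cT^{-1}(U)$ equals $[\delta f, f']$. Thus the resulting crossed module is the one that defines the Deligne $2$-groupoid of $\cT(U) \otimes \frm$. We obtain an equivalence from this Deligne $2$-groupoid to the $2$-groupoid of deformations of $X_U$, naturally in $U$ and $\Lambda$.

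Stacks glue along open substacks. So the $2$-groupoid of deformations of $X$ is the homotopy limit of these Deligne $2$-groupoids over the \v{C}ech nerve of $\frU$. We now use two facts. For a nilpotent DG Lie algebra in degrees $\geq -1$, the nerve of the Deligne $2$-groupoid is naturally equivalent to the Maurer--Cartan space \cite{BGNT15}. Moreover, the Maurer--Cartan space of a Thom--Whitney totalization is the homotopy limit of the Maurer--Cartan spaces (see \cite{Hin97}, and \cite{Ban17} for algebras with negative degrees). So our homotopy limit is the Maurer--Cartan space of $\TW(\cT) \otimes \frm$. Passing to connected components gives the result.
\end{proof}

\end{document}
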